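\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{Families of projective curves satisfy Xiao's bound up to the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
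Xiao conjectured that the relative irregularity of a non-isotrivial family of curves of genus $g$ is at most about $g/2$. We prove this up to an error which is linear in the degree of the fibres. More precisely, if the fibres are smooth curves of degree $d$ in some projective space, or normalizations of curves of degree $d$ with smooth branches, then the relative irregularity and the rank of the flat bundle $\cU$ are at most $\frac{g+7d-5}{2}$. The coefficient $\frac12$ is optimal for both invariants, and for $\cU$ so is the order of the error. We also show that in these families a Higgs field whose kernel has rank above $\frac g2+d-2$ always comes from a supporting divisor of degree at most $g-2$.
\end{abstract}

\maketitle

\section{Introduction and notations}

Let $f\colon S\to B$ be a non-isotrivial semistable family of complex projective curves of genus $g\geq2$ over a smooth projective curve. Three numbers measure how much of the Hodge structure of the fibres stays constant: the relative irregularity $q_f=q(S)-g(B)$, the rank of the flat unitary summand $\cU$ of $f_*\omega_f$, and the rank of the kernel $\cK$ of the Higgs field. They satisfy
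$$q_f\leq\rk\cU\leq\rk\cK.$$
Gonz\'alez-Alonso and Torelli \cite{GT} proved that $\rk\cK$ takes every value up to $g-1$, while in their families $\rk\cU\leq\frac{g+1}2$. The latter bound is the one that Xiao conjectured for $q_f$. Their proof of it requires the family to be supported on a rigid divisor.

Our main result is that half of the genus is the right bound for \emph{every} family whose fibres have a projective model of degree much smaller than the genus. By an \emph{immersed model of degree $d$} of a smooth curve $C$ we mean a morphism $C\to\bP^n$ with nowhere vanishing differential which is birational onto a curve of degree $d$. Embeddings and normalizations of nodal plane curves are examples.

\begin{theorem}\label{thm:main}
Let $f\colon S\to B$ be a non-isotrivial semistable family of curves of genus $g\geq2$. If infinitely many smooth fibres have an immersed model of degree at most $d$, then
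$$q_f\leq\rk\cU\leq\frac{g+7d-5}{2}.$$
\end{theorem}

Semistable reduction does not decrease $q_f$, so the bound on $q_f$ holds without the semistability assumption.

\begin{corollary}\label{cor:main}
Along any sequence of families as in Theorem \ref{thm:main} with $g/d\to\infty$, one has $q_f\leq\rk\cU\leq\left(\frac12+o(1)\right)g$. In particular:
\begin{enumerate}
\item if the general fibre is a smooth complete intersection of type $(d_1,\ldots,d_{n-1})$ in $\bP^n$ and $s=\sum d_i-n-1$, then $\rk\cU<\left(\frac12+\frac7s\right)g$;
\item if $H$ is a very ample divisor on a smooth projective surface $X$ and the general fibre is isomorphic to a member of $|nH|$, then $\rk\cU\leq\frac g2+c\sqrt g$, where $c$ depends only on $(X,H)$.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:main} is sharp up to the constant in front of $d$. In Section \ref{sec:examples} we give, for every even $d\geq8$, families of smooth curves of degree $d$ and genus of order $d^2$ with $q_f\geq\frac g2-\frac{d-2}4$, and others with $\rk\cU\geq\frac g2+\frac{d-2}4$.

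The theorem follows from a statement about pencils, which also gives a converse to the method of \cite{GT} for producing large kernels. A covering $\pi\colon C\to\bP^1$ of degree $d\geq2$ is \emph{primitive} if there is no field strictly between $\bC(\bP^1)$ and $\bC(C)$. For such a covering we set
\begin{equation}\label{eq:Nmu}
N=\left\lfloor\frac{2g-2}{d}\right\rfloor+1,\qquad \mu=\max\{d-1,N\}.
\end{equation}

\begin{theorem}\label{thm:pencil}
Let $f$ be a non-isotrivial semistable family of curves of genus $g\geq2$. For all but finitely many fibres $C$, one of the following holds.
\begin{enumerate}
\item For every primitive covering $C\to\bP^1$ of degree $d$,
$$\rk\cK\leq\frac{g+d+N-2}{2}.$$
\item The Kodaira--Spencer class of $C$ is supported on a divisor $D$ with $1\leq\deg D\leq g-2$, and for every primitive covering $C\to\bP^1$ of degree $d$ which is unramified at the points of $D$,
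$$\rk\cU\leq\frac{g+3d-1}{2}+2\mu.$$
\end{enumerate}
\end{theorem}

The question comes from the geography of irregular fibred surfaces. Xiao proved $q_f\leq\frac{5g+1}6$ in general \cite{X1} (see \cite{CLZ} for $\rk\cU$), and $q_f\leq\frac{g+1}2$ when $B=\bP^1$ \cite{X2}. After the counterexamples in low genus of Pirola \cite{Pir} and Albano--Pirola \cite{AP}, the conjecture takes the modified form $q_f\leq\lceil\frac{g+1}2\rceil$ of \cite{BGN}. It holds for hyperelliptic fibres \cite{Cai}. Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN} proved $q_f\leq g-c_f$, where $c_f$ is the Clifford index of the general fibre, and this was extended to $\rk\cU$ in \cite{GST}. For smooth plane curves of degree $d\geq5$, Favale, Naranjo and Pirola \cite{FNP} obtained $q_f\leq g-(d-3)$. The bound $g-c_f$ gives the conjecture when $c_f$ is maximal. For the curves of Corollary \ref{cor:main}, however, it is only $g-o(g)$.

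We do not prove the modified conjecture, and Theorem \ref{thm:main} says nothing if $d\geq g/7+1$. As far as $\cU$ is concerned, some hypothesis on the fibres is unavoidable: the cyclic coverings of Catanese--Dettweiler and Lu \cite{CD,Lu} have $\rk\cU\sim\frac23g$.

The proof is organized around the rank two bundle $E=\Omega^1_S|_C$ on a general fibre. When $E$ is semistable we bound $h^0(E)$, and hence $\rk\cK$, by a Brunn--Minkowski inequality for the splitting types of direct images on $\bP^1$. This inequality combines Kneser's theorem for field extensions \cite{HLX} with a planar sumset estimate of Grynkiewicz and Serra \cite{GS}. Multiplication has been used in a similar way to bound the scrollar invariants of primitive coverings, see \cite{Ohb,VV}.

When $E$ is unstable the family is supported on a divisor $D$, possibly movable, and $\cK$ can be almost the whole Hodge bundle. We then use flatness to all orders, which restricts the jets along $D$ of the forms in the fibre $V\subseteq H^0(\omega_C)$ of $\cU$. If a rational function $\theta$ is unramified along $D$, these restrictions force $V\cap\theta V$ to be small. If moreover $\theta$ has low degree, then $V+\theta V$ is not much larger than the kernel of the Higgs field. This is the origin of the factor $\frac12$.

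Section \ref{sec:products} contains the Brunn--Minkowski inequality and its consequences for line bundles. Sections \ref{sec:semistable} and \ref{sec:unstable} treat the semistable and the unstable case. The examples are in Section \ref{sec:examples}, and the results above are deduced in Section \ref{sec:proofs}. For a divisor $D$ on a curve we write $r(D)=h^0(\cO(D))-1$.

\section{Primitive coverings and products of linear series}\label{sec:products}

In this section $C$ is a smooth projective curve of genus $g\geq2$ and $\pi\colon C\to\bP^1$ is a primitive covering of degree $d$. We write $k=\bC(\bP^1)$ and $F=\pi^*(\infty)$, and we use the numbers \eqref{eq:Nmu}.

Let $G$ be a vector bundle on $C$ and $G_\eta$ its space of rational sections. For an integer $s$, let $G^{\geq s}\subseteq G_\eta$ be the $k$-span of $H^0(G(-sF))$. If $\pi_*G=\bigoplus\cO(e_i)$, then by the projection formula $G^{\geq s}$ is the generic fibre of $\bigoplus_{e_i\geq s}\cO(e_i)$. Hence
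\begin{equation}\label{eq:layers}
h^0(G)=\sum_{s\geq0}\dim_kG^{\geq s}.
\end{equation}
Write $\pi_*\omega_C=\bigoplus_{l=1}^d\cO(c_l)$ with $c_1\geq\dots\geq c_d$. Since $h^1(\omega_C)=1$ and $\omega_C(-c_1F)$ is effective,
\begin{equation}\label{eq:scrollar}
c_d=-2,\qquad c_{d-1}\geq-1,\qquad\sum_{l<d}(c_l+1)=g,\qquad c_1+1\leq N.
\end{equation}

We use the following form of Kneser's theorem \cite{HLX}. Let $K/k$ be a finite separable field extension, let $A,A'\subseteq K$ be non-zero $k$-subspaces, and let $AA'$ be the span of their products. Then $\dim AA'\geq\dim A+\dim A'-\dim K_0$, where $K_0=\{x\in K\mid xAA'\subseteq AA'\}$ is an intermediate field. For $K=\bC(C)$ primitivity gives
\begin{equation}\label{eq:kneser}
\dim_k AA'\geq\min\{d,\ \dim_k A+\dim_k A'-1\}.
\end{equation}

By a \emph{path} we mean a sequence of $m+n-1$ lattice points from $(1,1)$ to $(m,n)$ in which each step increases one coordinate by one. The next lemma is a version of an inequality in \cite{GS}.

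\begin{lemma}\label{lem:path}
Let $u_1,\ldots,u_m$ and $v_1,\ldots,v_n$ be real numbers with means $\bar u$ and $\bar v$. There is a path along which $\sum(u_i+v_j)\geq(m+n-1)(\bar u+\bar v)$.
\end{lemma}

\begin{proof}
A path is determined by the numbers $n_i$ of its points with first coordinate $i$, and these are arbitrary positive integers with sum $m+n-1$. By symmetry, the mean of $n_i$ over all paths is $(m+n-1)/m$. The same argument applies to the second coordinate. So the right-hand side is the mean of the left-hand side over all paths.
\end{proof}

\begin{definition}
Let $a,b$ be integers. A pair $(m,n)$ of positive integers is \emph{admissible} for $(a,b)$ if the numbers
$$X=m+n-1,\qquad Y=\frac am+\frac bn-1$$
satisfy $XY\leq g$ and are bounded above, in some order, by $d-1$ and $N$.
\end{definition}

For an admissible pair we have
\begin{equation}\label{eq:admissible}
(m+n)\left(\frac am+\frac bn\right)=(X+1)(Y+1)\leq g+d+N.
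\end{equation}

\begin{proposition}\label{prop:BM}
Let $L,M$ be line bundles with $L\otimes M\cong\omega_C$. Let $x_1,\ldots,x_p\in L_\eta$ and $y_1,\ldots,y_q\in M_\eta$ be two non-empty $k$-linearly independent families. Suppose that there are integers $\alpha_1\geq\dots\geq\alpha_p$ and $\beta_1\geq\dots\geq\beta_q$, called weights, such that $x_iy_j\in\omega_C^{\geq\alpha_i+\beta_j}$ for all $i,j$. Put $a=\sum(\alpha_i+1)$ and $b=\sum(\beta_j+1)$.
\begin{enumerate}
\item If $p+q\leq d$, then $(p,q)$ is admissible for $(a,b)$.
\item If all weights are non-negative, then $p+q\leq d$, and $(\alpha_1+1,\beta_1+1)$ is also admissible for $(a,b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The product $\langle x_1,\ldots,x_i\rangle\langle y_1,\ldots,y_j\rangle$ lies in $\omega_C^{\geq\alpha_i+\beta_j}$. After trivializing $L$ and $M$ at the generic point, \eqref{eq:kneser} gives
\begin{equation}\label{eq:horn}
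c_{\min\{d,\,i+j-1\}}\geq\alpha_i+\beta_j.
\end{equation}

(1) By \eqref{eq:scrollar} and \eqref{eq:horn}, for every path ending at $(p,q)$ we have
$$g\geq\sum_{l=1}^{p+q-1}(c_l+1)\geq\sum_{(i,j)\text{ in the path}}(\alpha_i+\beta_j+1).$$
Lemma \ref{lem:path} yields $g\geq XY$. Moreover $X\leq d-1$ and $Y\leq\alpha_1+\beta_1+1\leq c_1+1\leq N$.

(2) Since $c_d<0$, inequality \eqref{eq:horn} forces $p+q\leq d$. For $0\leq s\leq\alpha_1$ let $p_s$ be the number of $i$ with $\alpha_i\geq s$, and define $q_{s'}$ for $0\leq s'\leq\beta_1$ in the same way. Then $\sum p_s=a$ and $\sum q_{s'}=b$, and \eqref{eq:horn} gives $\dim\omega_C^{\geq s+s'}\geq p_s+q_{s'}-1$. Summing along a path and using \eqref{eq:layers} and Lemma \ref{lem:path}, we get $g\geq XY$ for the pair $(\alpha_1+1,\beta_1+1)$. This time $X=\alpha_1+\beta_1+1\leq N$ and $Y\leq p+q-1\leq d-1$.
\end{proof}

A first consequence is a quadratic version of Clifford's theorem.

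\begin{corollary}\label{cor:clifford}
Let $D$ be an effective divisor on $C$ of degree $\delta\leq g-1$. Then
$$4h^0(\cO(D))\leq g+d+N\qquad\text{and}\qquad r(D)\leq\frac{\delta^2}{4g}+\frac{\mu\delta}{g}.$$
\end{corollary}

\begin{proof}
Take $L=\cO(D)$ and $M=\omega_C(-D)$. A summand $\cO(\alpha)$ of $\pi_*L$ gives a section of $L(-\alpha F)$, and similarly for $M$. We apply Proposition \ref{prop:BM} to the summands of non-negative degree, weighted by their degrees. Then $a=h^0(L)$ and $b=h^0(M)=a+g-1-\delta\geq a$, and $(p,q)$ is admissible. The first claim follows from \eqref{eq:admissible}, because $(p+q)(1/p+1/q)\geq4$.

For the second claim put $s=p-1$ and $s'=a/p-1$. We have $s,s'\geq0$ and $X,Y\geq1$, as well as
$$r(D)=ss'+s+s',\qquad b=(X-s)(Y-s').$$
Therefore $\delta=g+r(D)-b=g-XY+sY+s'X+s+s'$. Since $(g-\delta)(g-XY)\geq0$, we obtain
$$sY+s'X\leq\delta-g+XY\leq\frac\delta gXY,\qquad\text{that is}\qquad\frac sX+\frac{s'}Y\leq\frac\delta g.$$
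It follows that $ss'\leq XY\delta^2/4g^2\leq\delta^2/4g$ and $s+s'\leq\mu\delta/g$.
\end{proof}

\section{The case of semistable deformations}\label{sec:semistable}

In this section we bound the kernel of the Higgs field when the bundle attached to the deformation is semistable. We first recall the relevant notions from \cite{BGN,GT}.

Let $C$ be a smooth fibre of $f$ and $t$ a local coordinate on $B$ centred at $f(C)$. The Kodaira--Spencer class $\xi\in H^1(C,T_C)$ is the class of the extension
\begin{equation}\label{eq:E}
0\longrightarrow\cO_C\xrightarrow{\ dt\ }E=\Omega^1_S|_C\longrightarrow\omega_C\longrightarrow0.
\end{equation}
Its connecting homomorphism is the Higgs field at $C$. Hence the fibre of $\cK$ lies in the image of $H^0(E)\to H^0(\omega_C)$, and
\begin{equation}\label{eq:KE}
\rk\cK\leq h^0(E)-1.
\end{equation}

\begin{definition}
An effective divisor $D$ on $C$ \emph{supports} $\xi$ if the image of $\xi$ in $H^1(C,T_C(D))$ is zero. Equivalently, the inclusion $\omega_C(-D)\subseteq\omega_C$ lifts to $E$.
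\end{definition}

Thus $E$ is unstable if and only if $\xi$ is supported on a divisor of degree at most $g-2$.

\begin{proposition}\label{prop:semistable}
Let $C$ be a smooth projective curve of genus $g\geq2$ with a primitive covering $\pi\colon C\to\bP^1$ of degree $d$. Every semistable bundle $E$ on $C$ of rank two and determinant $\omega_C$ satisfies
$$2h^0(E)\leq g+d+N.$$
\end{proposition}

\begin{proof}
We may assume $h=h^0(E)>0$. Let $e\geq0$ be the largest integer with $E^{\geq e}\neq0$. Let $L\subset E$ be the line subbundle generated by a non-zero element of $E^{\geq e}$, and put $M=E/L$. The wedge product identifies $L\otimes M$ with $\omega_C$. By semistability $\deg L\leq g-1$, so if $h^0(L)\geq h/2$ the claim follows from Corollary \ref{cor:clifford}. We assume from now on that $h^0(L)<h/2$.

Let $\cE\subseteq\pi_*E$ be the sum of the summands of non-negative degree, and put
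$$\cA=\cE\cap\pi_*L,\qquad\cB=\cE/\cA\subseteq\pi_*M,\qquad p=\rk\cA,\qquad q=\rk\cB.$$
Then $p\geq1$ by the choice of $L$, and $q\geq1$ because $h^0(L)<h$. In view of \eqref{eq:admissible} and the identity
$$(m+n)\left(\frac am+\frac bn\right)=2(a+b)+(m-n)\left(\frac bn-\frac am\right),$$
it is enough to find integers $a,b$ with $a+b=h$ and an admissible pair $(m,n)$ such that
\begin{equation}\label{eq:opposite}
(m\geq n\text{ and }a\leq b)\qquad\text{or}\qquad(m\leq n\text{ and }a\geq b).
\end{equation}

The filtration $E^{\geq s}$ induces filtrations on the generic fibres of $\cA$ and $\cB$, by intersection and by projection. Choose bases adapted to them, and give each basis vector the largest $s$ for which it lies in the $s$-th step as its weight. These weights are non-negative. They satisfy the hypothesis of Proposition \ref{prop:BM}, since $E^{\geq s}\wedge E^{\geq s'}\subseteq\omega_C^{\geq s+s'}$. In particular $p+q\leq d$. Moreover $a+b=h$ by \eqref{eq:layers}, and $\alpha_1=e\geq\beta_1$. If $p\leq q$, then \eqref{eq:opposite} holds for the admissible pair $(p,q)$ when $a\geq b$, and for the admissible pair $(\alpha_1+1,\beta_1+1)$ when $a\leq b$.

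If $p>q$ we use other weights. We split $\cA$ and $\cB$ into line bundles and take the bases given by the summands, weighted by their degrees. Since $p+q\leq d$, Proposition \ref{prop:BM}(1) shows that $(p,q)$ is admissible for $a=\chi(\cA)$ and $b=\chi(\cB)$. Now $a+b=\chi(\cE)=h$ and $a\leq h^0(L)<h/2$, so \eqref{eq:opposite} holds again.
\end{proof}

\section{The case of small supporting divisors}\label{sec:unstable}

In this section we assume that the restriction of $\Omega^1_S$ to the generic fibre of $f$ is unstable, and we bound $\rk\cU$.

The maximal destabilizing subsheaf extends to a saturated subsheaf $\cL\subset\Omega^1_S$. Let $\cD$ be the divisor along which $\cL\to\omega_f$ vanishes over the smooth locus of $f$. After removing finitely many fibres we may assume that $f$ is smooth, that its Kodaira--Spencer class is nowhere zero, that $\cL$ is a subbundle, and that $\cD_{\rm red}$ is \'etale over the base.

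Fix one of the remaining fibres $C=\{t=0\}$ and a small disk $\Delta$ around $t=0$, and write $S_\Delta=f^{-1}(\Delta)$. The divisor $D=\cD|_C$ supports $\xi$, and $1\leq\deg D\leq g-2$. The section $dt$ of $\Omega^1_S/\cL$ has divisor $\cD$, so we obtain a surjection
$$v\colon\Omega^1_{S_\Delta}\longrightarrow\cO_{S_\Delta}(\cD),\qquad v(dt)=1.$$
We regard $v$ as a meromorphic vector field. On $C$ it gives an exact sequence
\begin{equation}\label{eq:destab}
0\longrightarrow\omega_C(-D)\longrightarrow E\longrightarrow\cO_C(D)\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:normal}
Near a point $P$ of multiplicity $m\geq1$ in $D$ there are coordinates $(z,w)$ on $S$, centred at $P$, with
$$t=z^{m+1}-w,\qquad v=\frac1{(m+1)z^m}\frac{\partial}{\partial z}.$$
\end{lemma}

\begin{proof}
Let $x$ be a local equation of $\cD_{\rm red}$, so that $(x,t)$ are coordinates. Since $v$ is surjective, $c=x^mv(x)$ is a unit. The holomorphic vector field $x^mv$ is thus transverse to $\{x=0\}$, and it has a first integral $w$ equal to $-t$ on this curve. In the coordinates $(x,w)$ we have $x^mv=c\,\partial/\partial x$, and so $\partial(t+w)/\partial x=x^m/c$. Hence $t+w$ is $x^{m+1}$ times a unit, and we take for $z$ an $(m+1)$-th root of it. The formula for $v$ follows from $v(w)=0$ and $v(t)=1$.
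\end{proof}

We fix such coordinates at every point of $D$. On $C$ we have $w=z^{m+1}$. We write
$$\partial=\frac{d}{dw}=\frac1{(m+1)z^m}\frac{d}{dz},\qquad\phi_\alpha=\frac{\alpha}{dw}\quad\text{for }\alpha\in H^0(\omega_C).$$
Thus $\partial^j\phi_\alpha$ is a collection of meromorphic germs on $C$, one at each point of $D$.

Let $V\subseteq H^0(\omega_C)$ be the fibre of $\cU$. Every $\alpha\in V$ is the restriction of a closed holomorphic $1$-form $\tilde\alpha$ on $S_\Delta$ (see \cite{PT,GST}). Indeed, the flat section through $\alpha$ is killed by the Higgs field, so it lifts to a holomorphic form $\tilde\alpha$ on $S_\Delta$. Then $d\tilde\alpha=dt\wedge\beta$, where the relative holomorphic form $\beta$ represents the Gauss--Manin derivative, and therefore $\beta=0$.

For $j=0$ the next lemma only uses that $\cU\subseteq\cK$. For $j\geq1$ it uses flatness.

\begin{lemma}\label{lem:jets}
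Let $\alpha\in V$ and $j\geq0$. Suppose that $\partial^i\phi_\alpha$ is holomorphic at all points of $D$ for every $0\leq i<j$. Then there is $\psi\in H^0(C,\cO_C(D))$ such that $\partial^j\phi_\alpha-\psi$ is holomorphic at all points of $D$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ has a closed lift with
\begin{equation}\label{eq:lift}
v(\tilde\alpha)=t^j\Psi,\qquad\Psi\in H^0(S_\Delta,\cO(\cD)).
\end{equation}
For $j=0$ any closed lift will do. We claim that $\psi=(-1)^jj!\,\Psi|_C$ has the required property.

Near a point of $D$ write $\tilde\alpha=d\varphi$ with $\varphi$ holomorphic, and let $\tau=\partial/\partial w$ in the coordinates $(z,w)$. The fields $\tau$ and $v$ commute. Their sum $\tilde\partial=\tau+v$ kills $t$ and sends $w$ to $1$, so it is tangent to $C$ and restricts to $\partial$. By \eqref{eq:lift} and $v(t)=1$, on $C\setminus D$ we have
$$v^i\varphi=0\quad(1\leq i\leq j),\qquad v^{j+1}\varphi=j!\,\Psi.$$
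Hence, expanding $\tau^{j+1}=(\tilde\partial-v)^{j+1}$,
$$(\tau^{j+1}\varphi)|_C=\partial^{j+1}(\varphi|_C)+(-1)^{j+1}j!\,\Psi|_C=\partial^j\phi_\alpha-\psi.$$
The left-hand side is holomorphic, which proves the claim.

If $\partial^j\phi_\alpha$ is itself holomorphic at all points of $D$, then $\Psi|_C$ has no poles and equals a constant $c$. The closed lift $\tilde\alpha-ct^jdt$ then satisfies \eqref{eq:lift} with $j+1$ in place of $j$. The lemma follows by induction.
\end{proof}

We now compare $V$ with its multiple by a rational function. Put $D_0=D_{\rm red}$ and define an increasing sequence of divisors by
$$Z_0=0,\qquad Z_{2j-1}=jD+(j-1)D_0,\qquad Z_{2j}=(j+1)D+(j-1)D_0\qquad(j\geq1).$$
Its successive differences are $D,D,D_0,D,D_0,\ldots$

\begin{lemma}\label{lem:steps}
Let $\theta$ be a rational function of degree $d$ on $C$ which is regular and unramified at the points of $D$. Set $W=\{\alpha\in V\mid\theta\alpha\in V\}$, $W_l=W\cap H^0(\omega_C(-Z_l))$ and $r=r(D)$. Then $\dim W_0/W_1\leq r$, and for $j\geq1$
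$$\dim W_{2j-1}/W_{2j}\leq r+\min\{r,d-1\},\qquad\dim W_{2j}/W_{2j+1}\leq r(D_0).$$
\end{lemma}

\begin{proof}
At a point of multiplicity $m$ in $D$ we have $\ord\phi_\alpha=\ord\alpha-m$. Thus $\alpha\in W$ lies in $W_{2j-1}$ if and only if $\ord\phi_\alpha\geq(j-1)(m+1)$ at every point of $D$. It lies in $W_{2j}$ if and only if $\ord\phi_\alpha\geq j(m+1)-1$ at every point of $D$. We also have
$$\partial^jz^n=Q_j(n)z^{n-j(m+1)},\qquad Q_j(n)=\prod_{i=0}^{j-1}\left(\frac n{m+1}-i\right).$$
For $j\geq1$ the polynomial $Q_j$ vanishes at $n=(j-1)(m+1)$ and is strictly increasing from there on. All polar parts below are taken at the points of $D$.

The map sending $\alpha\in W_0$ to the polar part of $\phi_\alpha$ has kernel $W_1$. By Lemma \ref{lem:jets} its image has dimension at most $r$.

Let $\alpha\in W_{2j-1}$. Lemma \ref{lem:jets} applies to both $\alpha$ and $\theta\alpha$. So the polar part of
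\begin{equation}\label{eq:commutator}
\partial^j(\theta\phi_\alpha)-\theta\,\partial^j\phi_\alpha
\end{equation}
is that of a function in $T=H^0(\cO(D))+\theta H^0(\cO(D))$. If $F$ is the polar divisor of $\theta$, then $T\subseteq H^0(\cO(D+F))$, and so $\dim T\leq\min\{2r+2,r+1+d\}$. The functions $1,\theta\in T$ have no polar part. Hence the polar parts of \eqref{eq:commutator} span a space of dimension at most $r+\min\{r,d-1\}$.

To find the kernel, write $\theta=\theta_0+\theta_1z+\cdots$ and $\phi_\alpha=cz^n+\cdots$ with $\theta_1c\neq0$ and $n\geq(j-1)(m+1)$. The leading term of \eqref{eq:commutator} is
$$\theta_1c\,\bigl(Q_j(n+1)-Q_j(n)\bigr)z^{n+1-j(m+1)},$$
and its coefficient is non-zero. So \eqref{eq:commutator} is holomorphic at all points of $D$ exactly when $\alpha\in W_{2j}$. This gives the second estimate.

Finally let $\alpha\in W_{2j}$. Then $\partial^j\phi_\alpha$ has at most simple poles, so the function $\psi$ of Lemma \ref{lem:jets} lies in $H^0(\cO(D_0))$. Since $m\geq1$, we have $Q_j(j(m+1)-1)\neq0$. Hence $\partial^j\phi_\alpha$ has no poles exactly when $\alpha\in W_{2j+1}$, which gives the last estimate.
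\end{proof}

\begin{proposition}\label{prop:unstable}
In the setting of this section, let $\pi\colon C\to\bP^1$ be a primitive covering of degree $d$ which is unramified at the points of $D$. Then
$$2\rk\cU\leq g+3d-1+4\mu.$$
\end{proposition}

\begin{proof}
Choose a coordinate on $\bP^1$ such that $F=\pi^*(\infty)$ is disjoint from $D$, and let $\theta$ be its pull-back. We keep the notation of Lemma \ref{lem:steps} and put $\delta=\deg D$. Since $\theta W=V\cap\theta V$,
\begin{equation}\label{eq:twice}
2\rk\cU=\dim(V+\theta V)+\dim W.
\end{equation}

The space $V+\theta V$ lies in the image of $H^0(E(F))\to H^0(\omega_C(F))$. The kernel $H^0(\cO(F))$ of this map has dimension at least $2$, and $h^0(E(F))\leq h^0(E)+2d$. By \eqref{eq:destab} and Riemann--Roch, $h^0(E)\leq g-\delta+2r+1$. Hence
\begin{equation}\label{eq:sum}
\dim(V+\theta V)\leq g-\delta+2r+2d-1.
\end{equation}

To bound $\dim W$, put $\rho=\frac{\delta}{4g}+\frac\mu g$. By Corollary \ref{cor:clifford}, every divisor $D'$ with $0\leq\deg D'\leq\delta$ satisfies $r(D')\leq\rho\deg D'$. Let $l$ be the largest index with $\deg Z_l\leq2g-2$, and let $J=\lfloor l/2\rfloor$. Then $J\geq1$ because $\delta\leq g-2$, and $(J+1)\delta\leq2g-2$. The degree of $\omega_C(-Z_l)$ lies between $0$ and $\delta$, so
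$$\dim W_l\leq1+\rho\,(2g-2-\deg Z_l).$$
On the other hand, adding up the first $l$ estimates of Lemma \ref{lem:steps},
$$\dim W/W_l\leq\rho\deg Z_l+J\min\{r,d-1\}\leq\rho\deg Z_l+(d-1)+(J-1)r.$$
Since $(J+1)r\leq\rho(J+1)\delta\leq\rho(2g-2)$, we conclude that
\begin{equation}\label{eq:intersection}
\dim W+2r\leq d+\rho(2g-2)+(J+1)r\leq d+4g\rho=\delta+d+4\mu.
\end{equation}
The proposition follows from \eqref{eq:twice}, \eqref{eq:sum} and \eqref{eq:intersection}.
\end{proof}

\section{Families of coverings with $\cU$ of rank close to $g/2$}\label{sec:examples}

In this section we show that Theorem \ref{thm:main} can only be improved in its constant. Both constructions are of a standard kind, and the second uses the eigenspace argument of \cite{CD}. In each case we complete the family and pass to a semistable model after a base change.

\begin{proposition}
For every even $d=2e\geq8$ there is a non-isotrivial family of smooth curves of degree $d$ in $\bP^3$ with
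$$g=(e-1)^2,\qquad q_f\geq\frac g2-\frac{d-2}4,\qquad\rk\cK\geq g-d.$$
\end{proposition}

\begin{proof}
Let $Y=\{G(x,y,z)=0\}$ be a smooth plane curve of degree $e$, and let $\{R_t(x,y,z)=0\}$ be a general pencil of conics. For general $t$ the curve $C_t=\{G=0,\ u^2=R_t\}\subset\bP^3$ is smooth of degree $2e$. It is a double covering of $Y$ branched at $2e$ points, so it has genus $(e-1)^2$. The branch points move, and a fixed curve has only finitely many non-constant maps to $Y$. So the family is not isotrivial. We have $q_f\geq g(Y)=\frac g2-\frac{e-1}2$. The deformation is supported on the ramification divisor, which has degree $d$, and therefore $\rk\cK\geq g-d$.
\end{proof}

In particular, Theorem \ref{thm:main} is false with $\cK$ in place of $\cU$.

\begin{proposition}
For every even $d=2e\geq4$ the smooth plane curves
$$C_t\colon\quad z^{2e}=x^{2e}+tx^ey^e+y^{2e}\qquad(t\neq\pm2)$$
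form a non-isotrivial family with $g=(2e-1)(e-1)$ and $\rk\cU\geq e(e-1)=\frac g2+\frac{d-2}4$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group of triples $(\zeta_1,\zeta_2,\zeta_3)$ of $2e$-th roots of unity with $\zeta_1^e=\zeta_2^e$, acting diagonally. The quotient $C_t\to C_t/\Gamma$ is given by $u=(x/y)^e$. It is branched at $0$, $\infty$ and the roots of $u^2+tu+1$. The cross-ratio of these points varies, so the family is not isotrivial.

The monomials $x^{a-1}y^{b-1}z^{c-1}$ with $a,b,c\geq1$ and $a+b+c=2e$ give, by taking residues, a basis of $H^{1,0}(C_t)$ with characters $\zeta_1^a\zeta_2^b\zeta_3^c$. The characters of $(a,b,c)$ and $(a',b',c')$ are inverse to each other only if the sum of the two triples is congruent to $(0,0,0)$ or $(e,e,0)$ modulo $2e$. The entries of this sum are positive and add up to $4e$, so it must be $(e,e,2e)$. In particular $a,b<e$.

Hence, if $a\geq e$ or $b\geq e$, the corresponding eigenspace of $H^1(C_t,\bC)$ is of pure type $(1,0)$. The eigenspaces are local systems, so these forms lie in $\cU$. There are $2\binom e2=e(e-1)$ of them.
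\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

It remains to put the two cases together and to choose the covering.

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
If the restriction of $\Omega^1_S$ to the generic fibre is semistable, then so is its restriction to all but finitely many fibres. For these fibres (1) follows from \eqref{eq:KE} and Proposition \ref{prop:semistable}. Otherwise all but finitely many fibres are as in Section \ref{sec:unstable}, and (2) is Proposition \ref{prop:unstable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a fibre $C$ which has an immersed model $C\to\bP^n$ of degree at most $d$ and to which Theorem \ref{thm:pencil} applies. The claimed bound increases with $d$, so we may assume that the degree is exactly $d$.

Let $\pi\colon C\to\bP^1$ be the projection from a general linear subspace of codimension two. It has degree $d$. Its monodromy group is the full symmetric group by the uniform position theorem \cite[Chapter III, \S1]{ACGH}, so $\pi$ is primitive. From $g\leq\frac{(d-1)(d-2)}2$ we get $N\leq d-2$ and $\mu=d-1$.

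In case (1) of Theorem \ref{thm:pencil} we obtain $2\rk\cU\leq2\rk\cK\leq g+2d-4$. In case (2), the general centre of projection misses the finitely many tangent lines to the branches of the model at the points of $D$. Since the model is immersed, $\pi$ is unramified at these points. Therefore
$$2\rk\cU\leq g+3d-1+4(d-1)=g+7d-5.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first assertion is immediate from Theorem \ref{thm:main}. In (1), adjunction gives $sd=2g-2$, so $\frac72d<\frac7sg$. In (2), the embedding by $|H|$ has degree $d=nH^2$ on the fibres, while $2g-2=n^2H^2+nK_X\cdot H$. Hence $d/\sqrt g$ is bounded in terms of $(X,H)$.
\end{proof}

\end{document}
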